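\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pl}{\mathbb{P}^1}
\newcommand{\PP}{\mathbb{CP}^2}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{main}[1]{\par\medskip\noindent\textbf{#1} \slshape}{\par\medskip}

\begin{document}

\title[Algebraic reduction of twistor spaces]{On the fibres of the algebraic reduction of twistor spaces over connected sums of complex projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the general fibre of the algebraic reduction of a twistor space over $n\PP$ which has algebraic dimension one and contains an irreducible fundamental divisor. It is bimeromorphic to a rational, an elliptic ruled or a K3 surface. Thus the three types known to occur are the only ones. We also show that K3 surfaces occur for only finitely many $n$. Surfaces of class VII are excluded without any assumption on divisors.
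\end{abstract}

\maketitle

\section{Introduction}

A self--dual conformal structure on a four--manifold $M$ is encoded in a complex threefold $Z$, its twistor space \cite{AHS}. This threefold comes with
\begin{itemize}
\item a differentiable fibration over $M$ by smooth rational curves with normal bundle $\hol(1)\oplus\hol(1)$, the real twistor lines;
\item an anti--holomorphic involution $\sigma$, which preserves these curves and has no fixed point;
\item a line bundle $F$ with $2F=-K_Z$.
\end{itemize}
The members of $|F|$ are the fundamental divisors, and ``real'' means invariant under $\sigma$. In this paper $M$ is homeomorphic to $n\PP$.

If the algebraic dimension $a(Z)$ is one, the meromorphic functions fibre $Z$ meromorphically over $\Pl$. By the general theory \cite[\S 12]{Ue}, the general fibre of this algebraic reduction has Kodaira dimension at most zero. This leaves room for rational and ruled surfaces, surfaces of class VII, tori, and K3, Enriques, bielliptic and Kodaira surfaces. Over other four--manifolds, tori and Hopf surfaces do appear: the former for flat metrics, the latter in the work of A.~Fujiki \cite{Fj}.

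Over $n\PP$ the first examples had rational fibres \cite{Po}. N.~Honda \cite{Ho1} then found elliptic ruled fibres for each $n\geq5$, and K3 fibres for $n=5$. In \cite[\S 1.1]{Ho2} he counts among the basic open questions on non--Moishezon twistor spaces the following

\begin{main}{Problem:}
Which surfaces occur as the general fibre of the algebraic reduction of a twistor space of algebraic dimension one over $n\PP$?
\end{main}

We solve it for twistor spaces containing an irreducible fundamental divisor. All the examples over $n\PP$ just mentioned have this property. Without it our answer is only partial. In the following statements $Z$ is a twistor space over $n\PP$ with $a(Z)=1$, and $X$ is a smooth model of the general fibre.

\begin{main}{Theorem \ref{main}.}
If $Z$ contains an irreducible fundamental divisor, then $X$ is bimeromorphic to a rational, an elliptic ruled or a K3 surface. All three cases occur.
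\end{main}

\begin{main}{Theorem \ref{bound}.}
There is an integer $n_0$ such that, under the same assumption, $X$ is rational or elliptic ruled whenever $n>n_0$.
\end{main}

\begin{main}{Theorem \ref{weak}.}
The surface $X$ is never of class VII, nor bimeromorphic to a secondary Kodaira surface. If $|F|\ne\emptyset$, it is bimeromorphic to a rational, an elliptic ruled or a K3 surface, or to a torus.
\end{main}

The main difficulty is to exclude tori. If $S$ is the only fundamental divisor, a multiple $mS$ is a fibre, and the other fibres cut out a pluri--anticanonical curve on $S$. We show that this curve has mild singularities, so that a torus would degenerate to a cyclic cover of $S$. The real structure then leaves essentially one candidate for $S$, namely $\Pl\times\Pl$ blown up in the twelve points of a $4\times3$ grid. We rule it out by a period relation for the extension class of the normal sequence of $S$. Here we rely on C.~LeBrun's discovery \cite{Le} that such a class is a K\"ahler class.

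Section \ref{prelim} recalls the known results which we need. Section \ref{red} describes the algebraic reduction when $|F|$ has a single member. In Section \ref{zero} we treat fibres of Kodaira dimension zero; Proposition \ref{log} is the central step. Tori are excluded in Section \ref{torus}, and the theorems are deduced in Section \ref{concl}.

\section{Preliminaries}\label{prelim}

Let $Z$ be a twistor space over $n\PP$ with $a(Z)=1$. The conformal class then contains a metric of positive scalar curvature \cite{Ga}, \cite{Pn1}, so the results quoted below apply.

\subsubsection*{Line bundles and fundamental divisors}

The space $Z$ is simply connected and $H^1(\hol_Z)=H^2(\hol_Z)=0$. Every real divisor class is a multiple of $F$, and $F^3=8-2n$ (see \cite{Hi}, \cite{Po}).

A reducible real fundamental divisor consists of two conjugate smooth rational surfaces meeting transversally along a real twistor line \cite{Po}. It is projective, because an ample bundle on one component can be glued to its conjugate.

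An irreducible real fundamental divisor $S$ is a smooth rational surface with $K_S=-F|_S$ and Picard number $2n+2$. It contains a real twistor line $f$ with $f^2=0$. The real members of the pencil $|f|$ are exactly the real twistor lines in $S$ (\cite{PP}, \cite[Lemma 3.3]{Kr}). If $n\leq4$, Riemann--Roch on $S$ gives $h^0(F)\geq2$.

\subsubsection*{The extension class}

For such an irreducible $S$, let
\[\omega\in H^1(S,T_S\otimes K_S)=H^1(S,\Omega^1_S)\]
be the class of the sequence $0\to T_S\to T_Z|_S\to F|_S\to0$. The next lemma is a local form of a result of LeBrun (\cite{Le}, see also \cite{LS}).

\begin{lemma}\label{kaehler}
If $\Gamma\neq0$ is an effective divisor supported in one member of $|f|$, then $\omega.\Gamma\neq0$. If moreover $\Gamma$ is a smooth rational curve with $\Gamma^2=-k-1$, then $N_{\Gamma/Z}\cong\hol(-k)\oplus\hol(-k)$.
\end{lemma}

\begin{proof}
The real members of $|f|$ are irreducible and linearly equivalent to the others. So we may assume that $\Gamma$ lies in the union $S^\circ$ of the non--real members. The twistor lines are transversal to $S^\circ$, and the conformal structure induced on $S^\circ$ contains a K\"ahler metric \cite{Pn2}.

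Over $S^\circ$ the twistor lines split the sequence differentiably, and $\bar\partial$ of this splitting represents $\omega$. By the definition of the complex structure of $Z$, this tensor is the tautological identification of the vertical tangent space with the skew maps $T^{0,1}\to T^{1,0}$. As a $(1,1)$--form it is therefore the K\"ahler form times a nowhere vanishing function. The form is $\bar\partial$--closed, so this function is holomorphic, and hence constant on each member of $|f|$. Thus $\omega.\Gamma$ is a non--zero multiple of the area of $\Gamma$.

In the second assertion, $\omega.\Gamma$ is the class of the extension
$0\to\hol(-k-1)\to N_{\Gamma/Z}\to\hol(1-k)\to0$, which therefore does not split.
\end{proof}

\subsubsection*{Singularities of pairs}

We use log discrepancies and the terms klt and plt as in \cite{KM}. Inversion of adjunction \cite[Theorem 5.50]{KM} is a local statement which also holds on complex manifolds. It says that, for a smooth divisor $S$ and an effective $\mathbb{Q}$--divisor $B$ not containing $S$, the pair $(Z,S+B)$ is plt near $S$ if $(S,B|_S)$ is klt.

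\subsubsection*{Degenerations}

Let $\mathcal X$ be a proper semistable family of surfaces over a disc, with general fibre $X$ and \emph{projective} central fibre $V=\bigcup V_i$. The surface $X$ need not be K\"ahler. Let $L$ be the logarithm of the monodromy. The limit mixed Hodge structure $(W_\bullet,\mathcal F^\bullet)$ on $H^k(X)$ has the following properties (\cite{St}, \cite[Chapter 11]{PS}).
\begin{itemize}
\item[(a)] The direct images of the relative logarithmic $p$--forms are subbundles of the canonical extension of the cohomology, with fibre $\mathcal F^pH^p(X)$ at the origin. In particular $\mathcal F^2H^2(X)=H^0(V,K_V)$.
\item[(b)] $L$ lowers weights by two. The map $H^k(V)\to H^k(X)$ is a morphism of mixed Hodge structures with image in $\ker L$. It identifies $H^1(V)$ with $W_1H^1(X)$.
\item[(c)] $L:\Gr^W_2H^1(X)\to\Gr^W_0H^1(X)$ is bijective.
\end{itemize}
For (c), projectivity of $V$ suffices by \cite{Fs1}, \cite{Fs2}. It follows from (c) that $b_1(X)$ is even.

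\section{The structure of the algebraic reduction}\label{red}

The base of the algebraic reduction is dominated by a twistor line. So the field of meromorphic functions on $Z$ is $\C(\varphi)$ for some $\varphi$.

In Sections \ref{red} to \ref{torus} we assume $h^0(F)=1$. Let $s\neq0$ be a real section of $F$ and $S=\dv(s)$. In the present section $S$ may be reducible.

\begin{lemma}
We can take $\varphi=s^m/u$, where $m\geq2$ and $u$ is a real section of $mF$ which vanishes on no component of $S$.
\end{lemma}

\begin{proof}
The fibres of $\varphi$ form a real pencil without fixed component, so they lie in some $|mF|$. Divide a section of $mF$ by the equation of a general fibre. The quotient is a rational function of $\varphi$ of degree at most one. Hence the pencil is all of $|mF|$, and it contains $mS$.
\end{proof}

Put $D_t=\{s^m=tu\}$. Choose a sequence of blow--ups $\pi:\tilde Z\to Z$, with centres over $\{s=u=0\}$, such that $h=\varphi\circ\pi$ is holomorphic and $\pi^{-1}(S)$ has simple normal crossings. For very general $t$ we write
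\[X=h^{-1}(t),\qquad \nu=\pi|_X,\qquad N=\nu^*S,\qquad E=N_{\rm red}.\]
All smooth fibres of $h$ belong to the same class of the Enriques--Kodaira classification \cite{BHPV}, so nothing is lost by this choice of $t$.

Since $K_Z=-2F$, there is a meromorphic three--form $\theta$ on $Z$ with divisor $-2S$. The residue of $\theta/(\varphi-t)$ is a meromorphic two--form $\Omega$ on $X$ without zeros or poles outside $E$.

By semistable reduction \cite{KKMS}, a base change $t=\tau^d$ with $m\mid d$ turns $h$, near $t=0$, into a semistable family $\mathcal X$. Its central fibre $V=\bigcup V_i$ is projective over $S$, hence projective.

\begin{lemma}\label{const}
A meromorphic function on $X$ with no poles outside $E$ is constant.
\end{lemma}

\begin{proof}
For $k\geq0$ the sheaf $h_*\hol(k\pi^*S)$ on $\Pl$ has rank one. Otherwise the quotient of two meromorphic sections would be a function outside $\C(\varphi)$. As $t$ is very general, $h^0(X,kN)=1$ for all $k$.
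\end{proof}

\begin{prop}\label{four}
One of the following holds:
\begin{enumerate}
\item $X$ is rational or elliptic ruled;
\item $X$ is a blow--up of a K3 surface or a torus, $\Omega$ is holomorphic, and $H^1(\hol_N)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Because $V$ is projective, $b_1(X)$ is even. If $\kappa(X)=-\infty$, then $X$ is therefore birationally ruled over a curve of some genus $q$. The sheaf $h_*\Omega^1_{\tilde Z/\Pl}$ has rank $q$. If $q\geq2$, two independent meromorphic sections of it are proportional on $\tilde Z$, by a meromorphic function which is not constant on $X$. This is impossible, so (i) holds.

Now suppose that $X$ has a non--zero $k$--canonical form. By Lemma \ref{const} it is a constant multiple of $\Omega^k$. So $\Omega$ is holomorphic and all plurigenera equal one. As $b_1$ is even, the minimal model $X_0$ is a K3 surface or a torus.

The exceptional curves of $X\to X_0$ are zeros of $\Omega$, hence lie in $E$. By Lemma \ref{const}, no divisor supported on the image of $E$ moves in a linear system. On a torus this forces the image to be finite. On a K3 surface, Riemann--Roch shows that the curves in the image form a negative definite configuration of $(-2)$--curves. In both cases $E$ contracts to smooth points and rational double points, and so $H^1(\hol_N)=0$.
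\end{proof}

\section{The case of Kodaira dimension zero}\label{zero}

In this section and the next, $S$ is irreducible and $X$ is as in Proposition \ref{four}(ii). In particular $n\geq5$. We put
\[\Delta=\tfrac1m\dv(u|_S),\qquad\text{so that}\qquad m(K_S+\Delta)\sim0,\quad \nu_*N=m\Delta.\]

\begin{prop}\label{log}
\begin{enumerate}
\item If $(x,y,s)$ are local coordinates on $Z$ with $S=\{s=0\}$, then $\nu^*(dx\wedge dy/s)$ has at most simple poles along $E$.
\item Each connected component $N_0$ of $N$ satisfies $\omega.\nu_*N_0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $S$ by such charts $(x_\alpha,y_\alpha,s_\alpha)$. Let $\xi_\alpha=\partial/\partial s_\alpha$, and let $\eta_\alpha$ be the contraction of $\theta$ with $s_\alpha\xi_\alpha$. Then $\eta_\alpha$ is a unit times $dx_\alpha\wedge dy_\alpha/s_\alpha$.

On an overlap, the field $\xi_\alpha-(s_\beta/s_\alpha)\xi_\beta$ is tangent to $S$. The difference $\eta_\alpha-\eta_\beta$ is its contraction with the logarithmic form $s_\alpha\theta$. Hence, locally,
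\begin{equation}\label{cocycle}
\eta_\alpha-\eta_\beta=\frac{ds_\alpha}{s_\alpha}\wedge\gamma_{\alpha\beta}+\text{(holomorphic form)}
\end{equation}
with holomorphic one--forms $\gamma_{\alpha\beta}$. The $\xi_\alpha$ are local splittings of the normal sequence. So the cocycle $\gamma_{\alpha\beta}|_S$ represents a non--zero multiple of $\omega$.

The forms $\nu^*\eta_\alpha$ are sections of $K_X(N)$, and by \eqref{cocycle} their differences are sections of $K_X(E)$. They therefore define a global section of the sheaf $\mathcal Q=K_X(N)/K_X(E)$. This sheaf fits into the exact sequence
\[0\to K_E\to K_N\to\mathcal Q\to0,\]
where $K_E$ and $K_N$ are the dualizing sheaves. We have $H^0(K_N)=H^1(\hol_N)^*=0$. The map $H^1(K_E)\to H^1(K_N)$ is dual to the surjection $H^0(\hol_N)\to H^0(\hol_E)$, so it is injective. Thus $H^0(\mathcal Q)=0$, which proves (i).

By (i), the cocycle $\nu^*(\eta_\alpha-\eta_\beta)$ is a coboundary in $K_X(E)$ near $E$. Its residue class in $H^1(K_E)$ is therefore zero. If $e$ is a component of $N$ of multiplicity $n_e$, the residue along $e$ is $n_e\,\nu^*\gamma_{\alpha\beta}|_e$. Taking the trace over one connected component of $E$ gives $\sum n_e\,\omega.\nu_*e=0$, which is (ii).
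\end{proof}

\begin{prop}\label{klt}
The pair $(S,\Delta)$ is klt. The multiplicity of $D_t$ along a curve in $S$ equals the coefficient of that curve in $m\Delta$.
\end{prop}

\begin{proof}
Let $G$ be a prime divisor on a blow--up $S'$ of $S$. Put $a=1+\ord_G K_{S'/S}$ and $\delta=\ord_G\Delta$, and assume $\delta>0$. We must show $\delta<a$.

Choose coordinates $(x',y')$ at a general point of $G=\{x'=0\}$, and coordinates $(x,y,s)$ on $Z$ at its image. The equation of $D_t$ becomes
\[\Phi=u-s^m/t=\sum_{j\geq0}c_j(x',y')s^j,\qquad \ord_Gc_0=m\delta.\]
For all $t$ but at most one we have $\ord_Gc_m=0$. Since $\Delta$ does not depend on $t$, we may assume this. The steepest edge of the Newton polygon then has slope
\[\varrho=\max_{j\geq1}\frac{m\delta-\ord_Gc_j}{j}\ \geq\ \delta.\]
By Puiseux's theorem, $\Phi$ has a root $s=x'^{\varrho}\cdot(\text{unit})$, holomorphic in $y'$ and a root of $x'$. This root defines a map from a bidisc to $D_t$, which lifts to $X$ near a general point of $\{x'=0\}$. The pull--back of $dx\wedge dy/s$ is a unit times
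\[x'^{\,a-\varrho}\,\frac{dx'}{x'}\wedge dy'.\]
Logarithmic forms pull back to logarithmic forms, so Proposition \ref{log}(i) gives $\varrho\leq a$.

If $G$ is a curve on $S$, then $a=1$, and we obtain $\ord_Gc_j\geq m\delta-j$ for all $j$. This is the assertion on multiplicities.

Suppose now that $\delta\geq a$. Then $\delta=\varrho=a$, and $\ord_Gc_j\geq(m-j)\delta$ for all $j$. So $\partial\Phi/\partial s$ has order at least $(m-1)\delta$ along our root. Up to a unit,
\begin{equation}\label{Omega}
\Omega=s^{m-2}\,\frac{dx\wedge dy}{\partial\Phi/\partial s}.
\end{equation}
The coefficient of $(dx'/x')\wedge dy'$ in its pull--back has order at most $(m-2)\delta+a-(m-1)\delta=0$. So this pull--back has a pole, although $\Omega$ is holomorphic. Hence $\delta<a$.
\end{proof}

Let $\hat S=\{w^m=u|_S\}$ be the cyclic cover of $S$ inside the total space of $F|_S$. Put $\tau_1=\tau^{d/m}$. The substitution $s=\tau_1w$ shows that the components of $V$ which dominate $S$ are birational to the components of $\hat S$. Consider on $\mathcal X$ the relative two--form
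\[\Omega_\tau=\tau_1\theta\big/(d\tau/\tau).\]

\begin{lemma}\label{limit}
The form $\Omega_\tau$ is a holomorphic section of the relative canonical bundle of $\mathcal X$. Its restriction $\Omega_0$ to $V$ is a non--zero holomorphic two--form on each component dominating $S$, and vanishes on all other components.
\end{lemma}

\begin{proof}
There are no horizontal poles, since $\Omega$ is holomorphic. The valuation defined by $V_i$ restricts to $e\cdot\ord_G$ for some $e>0$ and some divisor $G$ over $Z$ with centre in $S$. Let $a(G)$ be the log discrepancy of $G$ with respect to $Z$. Since $\tau_1^m=s^m/u$, the order of $\tau_1\theta$ along $V_i$, as a section of $K_{\mathcal X}(V)$, is
\[e\big(a(G)-\ord_Gs-\tfrac1m\ord_Gu\big).\]
This is $e$ times the log discrepancy of $G$ for $(Z,S+\frac1m\dv u)$. By Proposition \ref{klt} and inversion of adjunction it is zero for $G=S$ and positive otherwise.

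On a component dominating $S$, the form $\Omega_0$ is locally a unit times $dx\wedge dy/w$. It is square integrable because $(S,\Delta)$ is klt, and so it is holomorphic.
\end{proof}

\begin{cor}\label{index}
If $X$ is a blow--up of a K3 surface, then $m\leq66$.
\end{cor}

\begin{proof}
The classes orthogonal to the exceptional curves of the minimal model form a local system of lattices of rank $22$ over the punctured $t$--disc. The form $\Omega_\tau$ is a section of the canonical extension of its pull--back to the $\tau$--disc. By (a) and Lemma \ref{limit}, this section does not vanish at the origin.

A generator of the covering group multiplies $\Omega_\tau$ by a primitive $m$--th root of unity. It acts on the fibre at the origin by the semisimple part of the monodromy, or its inverse. So the $m$--th cyclotomic polynomial has degree at most $22$, which implies $m\leq66$.
\end{proof}

\section{The torus case}\label{torus}

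We now assume that $X$ is a blow--up of a torus and derive a contradiction.

\begin{lemma}\label{abelian}
$\hat S$ is irreducible and birational to an abelian surface $A$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\alpha_2$ be a basis of $\mathcal F^1H^1(X)$ for the limit Hodge filtration. As $\bigwedge^2H^1(X)$ embeds in $H^2(X)$, the product $\alpha_1\wedge\alpha_2$ spans the line $\mathcal F^2H^2(X)=\C\,\Omega_0$. By Lemma \ref{limit}, $\Omega_0$ is holomorphic on every $V_i$, so its class comes from $H^2(V)$. Hence (b) gives
\[L\alpha_1\wedge\alpha_2+\alpha_1\wedge L\alpha_2=0.\]
Here $L\alpha_i\in W_0$ and $W_0\cap\mathcal F^1=0$, so $L\alpha_1=L\alpha_2=0$. Since $\mathcal F^1$ surjects onto $\Gr^W_2H^1(X)$, property (c) shows that $H^1(X)$ is pure of weight one. By (b) it equals $H^1(V)$. This also holds over $\Z$, because the collapsing map $X\to V$ has connected fibres and so is surjective on fundamental groups.

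Let $A$ be the complex torus with $H^1(A,\Z)=H^1(V,\Z)$ as Hodge structures. Restriction to the components defines holomorphic maps $a_i:V_i\to A$. The product of an integral basis of $H^1$ takes the value $\pm1$ on $[X]$, and $[X]$ specializes to $\sum[V_i]$. Hence $\sum\deg a_i=1$. Finally, $\deg a_i>0$ exactly when $\alpha_1\wedge\alpha_2$ is non--zero on $V_i$, that is, when $V_i$ dominates $S$.
\end{proof}

The covering transformation $w\mapsto e^{2\pi i/m}w$ induces an automorphism $g$ of $A$ of order $m$. It multiplies the holomorphic two--form by a primitive $m$--th root of unity. Since $u$ is real, $\sigma$ lifts to an anti--holomorphic involution of $A$ with $\sigma g\sigma=g^{-1}$. None of the involutions $\sigma g^j$ has a fixed point. Indeed, a non--empty fixed locus would be Zariski dense, and would give real points on $S$.

Let $Y=A/\langle g\rangle$, and let $\Delta_Y$ be the branch $\mathbb{Q}$--divisor. The $m$--th power of the two--form descends to a meromorphic pluricanonical form, with divisor $-m\Delta_Y$ on $Y$ and $-m\Delta$ on $S$. So $(Y,\Delta_Y)$ and $(S,\Delta)$ have the same log discrepancies. In particular, each curve on $S$ has log discrepancy at most one. We use this as follows.

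\begin{itemize}
\item[$(*)$] Let $Y'\to Y$ be a resolution, and let $K_{Y'}+\Delta'$ be the pull--back of $K_Y+\Delta_Y$. Suppose that $\Delta'$ has simple normal crossings, that its coefficients lie in $[0,1)$, and that their sum at each crossing is less than one. Then $Y'\to S$ is a morphism.
\end{itemize}
Indeed, all exceptional divisors over $Y'$ then have log discrepancy greater than one, so $S\dashrightarrow Y'$ contracts no curve.

\begin{lemma}\label{grid}
We have $m=6$, $Y=\Pl\times\Pl$ and
\[\Delta_Y=\tfrac12(C_1+C_2+C_3+C_4)+\tfrac23(G_0+G_++G_-),\]
where the $C_i$ belong to one ruling and the $G_j$ to the other. The real structure preserves each ruling.
\end{lemma}

\begin{proof}
As $S$ is rational, $1$ is not an eigenvalue of $g$ on $H^1(A)$. So $g$ has exactly $\det(1-g\,|\,H^1(A))>0$ fixed points. We take one of them as origin. Their number is even, since $\sigma$ permutes them freely.

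Let $\lambda_1,\lambda_2$ be the eigenvalues of $g$ on the tangent space, and $d_1,d_2$ their orders. Then $\lambda_1\lambda_2$ has order $m=\operatorname{lcm}(d_1,d_2)$. The characteristic polynomial of $g$ on $H^1(A,\Z)$ is a product of cyclotomic polynomials, has degree four and takes an even value at $1$. So we may assume $d_1\in\{2,4,8\}$. If $d_1=8$, then $d_2=8$; otherwise $d_2\in\{2,3,4,6\}$. The condition on $\lambda_1\lambda_2$ leaves, up to order,
\[(d_1,d_2)=(2,4),\quad(4,3),\quad(4,6),\quad(2,3).\]

In the case $(2,4)$, $g$ has eight fixed points and $g^2$ fixes disjoint elliptic curves. So $Y$ has eight ordinary double points and Euler number $(0+8+0+8)/4=4$. On its minimal resolution $Y'$, the divisor $\Delta'$ consists of disjoint smooth curves with coefficient $\frac12$ and of the exceptional curves with coefficient $\frac14$, and all crossings are transversal. By $(*)$, $Y'$ dominates $S$. But $Y'$ has Picard number $10$, and $2n+2\geq12$.

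In the other cases the two cyclotomic polynomials generate the unit ideal of $\Z[x]$. So $A$ is a product $A_1\times A_2$ of elliptic curves, on which $g$ acts by $(\lambda_1,\lambda_2)$. The relation $\sigma g\sigma=g^{-1}$ shows that the linear part of $\sigma$ preserves both eigenspaces. Hence $\sigma=\sigma_1\times\sigma_2$.

On $A_2$ the number of fixed points of $g$ is odd, so one of them is fixed by all $\sigma_2g^j$. If $d_1=4$, then $A_1\to A_1/\langle\lambda_1\rangle=\Pl$ has a unique branch point of order two, which is real. So this line has a circle of real points, and some $\sigma_1g^j$ has a fixed point. Then $\sigma g^j$ has one too, which is impossible.

Only $(2,3)$ remains, and there $Y=A_1/\langle-1\rangle\times A_2/\langle\lambda_2\rangle$.
\end{proof}

Let $Y'$ be the blow--up of $Y$ in the twelve points $C_i\cap G_j$, with exceptional curves $E_{ij}$. We keep the notation $C_i,G_j$ for the strict transforms. Then $C_i^2=-3$, $G_j^2=-4$ and
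\[6\Delta'=3\sum C_i+4\sum G_j+\sum E_{ij}\ \in\ |-6K_{Y'}|.\]
By $(*)$ there is a real morphism $Y'\to S$. Now $Y'$ has Picard number $14$, and $S$ has no real point. So either $n=6$ and $S=Y'$, or $n=5$ and $Y'\to S$ contracts two disjoint conjugate $(-1)$--curves. We write $f$ also for its pull--back to $Y'$.

\begin{lemma}\label{fibres}
After renumbering, the singular members of $|f|$ on $Y'$ are
\[E_{10}+C_1+2E_{1+}+G_++2E_{2+}+C_2+E_{20}\]
and its conjugate.
\end{lemma}

\begin{proof}
One of the three curves $G_j$, say $G_0$, is real. No $C_i$ is real, because $Y$ has no real point. A $(-1)$--curve on $Y'$ has intersection number $1$ with $\Delta'$, so it meets $G_0$ at most once. The image of $G_0$ in $S$ is therefore a real curve of self--intersection at most $-2$. It cannot lie in a member of $|f|$, since the real members are twistor lines. Hence $G_0.f>0$, and this number is even because $\sigma$ has no fixed point.

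Now consider
\[12=3\sum C_i.f+4\sum G_j.f+\sum E_{ij}.f.\]
It shows that $G_0.f=2$ and that $G_+,G_-$ are not real, hence conjugate. The remaining terms add up to $4$. Conjugate curves contribute equally, so $C_i.f=G_\pm.f=0$ and $\sum E_{ij}.f=4$.

The three divisors $G_j+\sum_iE_{ij}$ are linearly equivalent. So $\sum_iE_{i\pm}.f=2+\sum_iE_{i0}.f$. It follows that $E_{i0}.f=0$ for all $i$ and $\sum_iE_{i+}.f=2$. We may thus assume $E_{1+}.f=E_{2+}.f=0$.

The displayed divisor is then connected, orthogonal to $f$ and of square zero, so it is a member of $|f|$. Its conjugate is another one. Each has seven components, and $Y'$ has Picard number $2+6+6$. So there are no further singular members.
\end{proof}

\begin{prop}\label{notorus}
$X$ cannot be a blow--up of a torus.
\end{prop}

\begin{proof}
\emph{The case $n=6$.} Here $S=Y'$. Let $\Gamma$ be $C_1$ or $G_+$, and put $k=2$ or $k=3$ accordingly. We have $F.\Gamma=1-k$, and $N_{\Gamma/Z}\cong\hol(-k)^{\oplus2}$ by Lemmas \ref{kaehler} and \ref{fibres}. By Proposition \ref{klt}, $D_t$ has multiplicity $k+1$ along $\Gamma$.

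Blow up the disjoint curves $C_1$ and $G_+$ in $Z$. Let $Q_\Gamma=\Gamma\times\Pl$ be the exceptional divisors, and let $D'$ and $S'\cong S$ be the strict transforms of $D_t$ and $S$. The leading term of the equation of $D_t$ along $\Gamma$ is a section of
\[\operatorname{Sym}^{k+1}N_{\Gamma/Z}^*\otimes\hol(6F)\cong\hol\big(k(k+1)+6(1-k)\big)^{\oplus(k+2)}=\hol^{\oplus(k+2)}.\]
So $D'\cap Q_\Gamma$ is a sum of $k+1$ curves of the form $\Gamma\times\{\text{point}\}$.

The curve $S'\cap Q_\Gamma$ corresponds to the subbundle $\hol(-k-1)\subset\hol(-k)^{\oplus2}$. It is therefore the graph of an isomorphism $\Gamma\to\Pl$. On the other hand,
\[D'\cap S'=6\Delta-3C_1-4G_+\]
meets $\Gamma$ transversally in $k+1$ distinct points, one on each adjacent $E_{ij}$. Hence the $k+1$ curves in $D'\cap Q_\Gamma$ are distinct, and each meets $S'$ in exactly one of these points.

Let $c\subset Q_{C_1}$ and $c'\subset Q_{G_+}$ be the ones which meet $E_{1+}$. Then $c+E_{1+}+c'$ is a connected component of the pull--back of $S$ to $D'$. The surface $D'$ is smooth along it, because at each of its points one of the divisors $Q_\Gamma$, $S'$ cuts $D'$ in a smooth curve. Passing to a common resolution of $D'$ and $X$, we find a connected component $N_0$ of $N$ with
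\[\nu_*N_0=C_1+E_{1+}+G_+.\]
This divisor lies in a member of $|f|$. So Proposition \ref{log}(ii) contradicts Lemma \ref{kaehler}.

\emph{The case $n=5$.} The two contracted curves lie in members of $|f|$, so by Lemma \ref{fibres} they are among the $E_{ij}$. On $S$ we therefore have $F.C_i\leq0$, $F.G_j\leq0$,
\[\sum F.C_i=-2,\qquad\sum F.G_j=-4,\]
and $F.E_{ij}=1$ for the ten remaining curves $E_{ij}$.

Let $\Gamma$ be a curve with coefficient $\mu>0$ in $6\Delta$, and let $r(\Gamma)$ be its coefficient in $\nu_*\dv(\Omega)$. A general transversal slice to $\Gamma$ cuts $D_t$ in a plane curve germ. This germ has multiplicity $\mu$ by Proposition \ref{klt}, so its conductor has degree at least $\mu(\mu-1)$ on the normalization. The function $s$ vanishes on it to total order $\mu$. By \eqref{Omega},
\[r(\Gamma)\leq4\mu-\mu(\mu-1),\]
with equality if $\mu=1$. Thus $r(C_i)\leq6$, $r(G_j)\leq4$ and $r(E_{ij})=4$. We obtain
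\[N.K_X=\sum r(\Gamma)\,F.\Gamma\ \geq\ -12-16+40=12.\]
As $N^2=6F^3=-12$, this gives $\chi(\hol_N)=-\frac12(N^2+N.K_X)\leq0$. But $N\neq0$ and $H^1(\hol_N)=0$, a contradiction.
\end{proof}

\section{Conclusions}\label{concl}

Let $Z$ be any twistor space over $n\PP$ with $a(Z)=1$. Let $h:\tilde Z\to\Pl$ be a holomorphic model of its algebraic reduction, and $X$ a general fibre.

Suppose first that $h^0(F)\geq2$. A general real fundamental divisor then has a component bimeromorphic to a smooth fibre of $h$. All components of real fundamental divisors are rational, so $X$ is rational, as is well known (cf.\ \cite{Ho1}). The previous sections deal with $h^0(F)=1$.

\begin{thm}\label{main}
If $Z$ contains an irreducible fundamental divisor, then $X$ is bimeromorphic to a rational, an elliptic ruled or a K3 surface. All three cases occur.
\end{thm}

\begin{proof}
Combine Propositions \ref{four} and \ref{notorus}. The examples are those of \cite{Po} and \cite{Ho1}.
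\end{proof}

\begin{thm}\label{bound}
There is an integer $n_0$ such that, under the same assumption, $X$ is rational or elliptic ruled whenever $n>n_0$.
\end{thm}

\begin{proof}
In the K3 case, $(S,\Delta)$ is klt, $m\Delta$ is integral and $m\leq66$, by Proposition \ref{klt} and Corollary \ref{index}. So all log discrepancies are at least $1/66$. For fixed $\varepsilon>0$, the projective surfaces $S$ with a boundary $\Delta\neq0$ such that $-(K_S+\Delta)$ is nef and all log discrepancies are at least $\varepsilon$ form a bounded family \cite[Theorem 6.9]{Al}. Hence the Picard number $2n+2$ of $S$ is bounded.
\end{proof}

Without an irreducible fundamental divisor we can prove the following.

\begin{thm}\label{weak}
The surface $X$ is never of class VII, nor bimeromorphic to a secondary Kodaira surface. If $|F|\neq\emptyset$, it is bimeromorphic to a rational, an elliptic ruled or a K3 surface, or to a torus.
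\end{thm}

\begin{proof}
The second assertion follows from Proposition \ref{four}. For the first we show $b_1(X)\neq1$.

Let $U\subsetneq\Pl$ be a non--empty Zariski open set over which $h$ is smooth. Since $\tilde Z$ is simply connected, a class in $H^1(h^{-1}U,\Z)$ is determined by its residues. They form a divisor with zero Chern class, supported outside $h^{-1}U$. As $H^1(\hol_{\tilde Z})=0$, this is the divisor of a meromorphic function, which comes from $\Pl$. Hence $H^1(h^{-1}U)=h^*H^1(U)$. By the Leray spectral sequence, $H^1(X,\mathbb{Q})$ has no non--zero monodromy invariants.

Suppose that $b_1(X)=1$. For a Gauduchon metric on $X$, the degree of the flat line bundle with holonomy $\exp(a)$ is a non--zero linear function of $a\in H^1(X,\mathbb{R})$ \cite[\S 1.3]{LT}. Gauduchon metrics on a surface form a convex set and can be chosen continuously in families. So the sign of the degree orients $H^1(X,\mathbb{R})$ in a monodromy invariant way. The monodromy on $H^1(X,\Z)\cong\Z$ is then trivial, a contradiction.
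\end{proof}

\begin{rem}
Two cases of the Problem remain open. If the only fundamental divisor is reducible, we have not excluded tori, because Proposition \ref{log} needs $S$ to be smooth. If $|F|$ is empty, we have not excluded tori, nor Enriques, bielliptic or primary Kodaira surfaces. We know of no twistor space of algebraic dimension one over $n\PP$ of either kind.
\end{rem}

\end{document}
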